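\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\MA}{\mathcal{M}(\A)}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE\bf Nonhausdorff models for complex hyperplane\smallskip\\
arrangements and Stein manifolds}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot showed that the complement of a complexified real arrangement in $\C^d$ is a real analytic principal $\R^d$-bundle over a nonhausdorff manifold glued from copies of $\R^d$. We prove this for every complex arrangement, using finitely many copies glued along dense open polyhedral sets. More generally, every Stein manifold of complex dimension $d$ is a principal $\R^d$-bundle over a nonhausdorff manifold. For bases of dimension at least three, we determine exactly which interiors of compact manifolds are principal $\R^k$-bundles.
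\end{quote}
}

\section{Statement}

Fix a real vector space $V$ of dimension $d\geq 1$ and a finite set $\A$ of complex affine hyperplanes in $V^\C$, with complement
$$\MA:=V^\C\setminus\bigcup_{H\in\A}H.$$
When $\A$ is the complexification of an essential real arrangement, Proudfoot \cite{Pr} realizes $\MA$ as a principal $V^\vee$-bundle over a nonhausdorff space. That space is built from the real chambers, so its definition makes no sense for other arrangements. We show that a bundle of the same kind exists for every $\A$.

Manifolds will be Hausdorff and second countable. We say {\em premanifold} when the Hausdorff condition is dropped. Principal bundles are always locally trivial.

Let $\B$ be a finite arrangement of real affine hyperplanes in $V$. For $1\leq i,j\leq n$, let $D_{ij}\subs V$ be a closed union of faces of $\B$ of dimension less than $d$, and suppose that
$$D_{ii}=\emptyset,\qquad D_{ij}=D_{ji},\qquad D_{il}\subs D_{ij}\cup D_{jl}.$$
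Glue copies $V_1,\ldots,V_n$ of $V$ by identity maps, so that
$$V_i\cap V_j= V\setminus D_{ij}.$$
We call the resulting real analytic premanifold a {\em splitting} of $V$. It is $V$ with some lower-dimensional faces of $\B$ repeated. The base in \cite{Pr} is the splitting in which $\B$ is the given real arrangement, the indices are its chambers, and $D_{ij}$ is the union of the hyperplanes separating $i$ from $j$.

\begin{theorem}\label{main}
For every complex arrangement $\A$, the complement $\MA$ is a real analytic principal $V^\vee$-bundle over a splitting of $V$.
\end{theorem}

The hyperplanes enter the proof only through Morse theory, and we will prove the following more general statement.

\begin{theorem}\label{general}
Let $M$ be a connected real analytic manifold of dimension $d+k$, with $k\geq 1$. Suppose that there is a proper Morse function $M\to[0,\infty)$ whose critical points all have index at most $d$.
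\begin{enumerate}
\item[\rm(1)] $M$ is a real analytic principal $\R^k$-bundle over a premanifold $Z$ of dimension $d$.
\item[\rm(2)] $Z$ can be chosen to admit a local diffeomorphism to $V$ if and only if $M$ is parallelizable.
\item[\rm(3)] If $M$ is parallelizable, there are finitely many critical points, and $k\geq\max(d,2)$, then $Z$ can be chosen to be a splitting of $V$.
\end{enumerate}
\end{theorem}

By \cite{AF}, part (1) applies with $k=d$ to every connected Stein manifold of complex dimension $d$. For $d\geq 2$, part (3) applies to every connected parallelizable smooth affine variety, and so to the complement of any algebraic hypersurface in $\C^d$ or $(\C^\times)^d$. Our last theorem gives a converse.

\begin{theorem}\label{converse}
Let $W$ be a compact connected smooth manifold with boundary, of dimension $d+k$ with $k\geq 1$. If the interior of $W$ is a smooth principal $\R^k$-bundle over a premanifold, then the pair $(W,\partial W)$ is $(k-1)$-connected. For $d\geq 3$ this condition is also sufficient.
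\end{theorem}

In particular, the fiber dimension in Theorem \ref{main} is the largest possible when $\A$ is essential, by Lefschetz duality and the nonvanishing of $H^d(\MA)$.

\begin{remark}
The bundle projection is a weak homotopy equivalence. Thus Theorem \ref{main} extends \cite{Pr} to complex arrangements somewhat as the cell complexes of Bj\"orner and Ziegler \cite{BZ} extend that of Salvetti \cite{Sa}. Unlike Proudfoot's, our construction depends on choices. No rule can produce the base from the intersection poset alone, since the poset does not determine $\pi_1(\MA)$ \cite{Ry}. The use of premanifolds as leaf spaces goes back to Haefliger and Reeb \cite{HR}. A symplectic result in a related spirit is the decomposition of Weinstein manifolds into cotangent blocks in \cite{AEN}. We make no claim about the symplectic geometry of our fibers.
\end{remark}

\begin{remark}
In \cite{Pr} the sets $D_{ij}$ are algebraic, whereas ours are polyhedral. They cannot always be taken to be proper real algebraic subsets in Theorem \ref{general}(3). Indeed, suppose that they are. If they all have codimension at least two, then $Z$ is simply connected by van Kampen's theorem. Otherwise some $D_{ij}$ has an irreducible component $S$ of codimension one, with ideal $(f)$. Divide the indices $l$ into two classes according to whether $S\subs D_{il}$. By irreducibility, $S\subs D_{ll'}$ whenever $l$ and $l'$ lie in different classes, so $f$ lifts to a map from $Z$ to the line with two origins. A small loop crossing $S$ in $V_i$ and returning in $V_j$ maps to a loop of infinite order. Hence $\pi_1(Z)$ is trivial or infinite. This excludes the parallelizable affine variety $SO_3(\C)$, whose fundamental group is $\Z/2$. We do not know whether algebraic gluing is possible for every $\MA$. We also leave open the sufficiency in Theorem \ref{converse} for $d\leq 2$.
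\end{remark}

\begin{example}\label{two}
The case of two charts already shows the main difficulty. Let $U\subs V$ be open, let $g:U\to\R^k$ be smooth, and glue two copies of $V\times\R^k$ by $(x,y)\mapsto(x,y+g(x))$ for $x\in U$. This gives a principal bundle over $V\cup_UV$. Its total space is Hausdorff exactly when the graph of the gluing map is closed, that is, when
$$|g(x)|\to\infty\quad\text{as $x$ tends to any point of $V\setminus U$.}$$
For instance, the coordinates $x=\operatorname{Re}z$ and $y_\pm=\pm\log(|z|\pm\operatorname{Im}z)$ present $\C^\times$ in this way, with $g=2\log|x|$. Up to scale, this is the basic example of \cite{Pr}. Since transition functions must blow up, we cannot patch with partitions of unity on the base. Our cutoff functions will live on the total space instead.
\end{example}

\section{Proof}

To prove Theorem \ref{general}, we foliate $M$ and find an open subset, diffeomorphic to $M$, in which every leaf is a cube. We then make the leaves into the orbits of a free action. For part (3), we join leaves together until the base is a splitting. Everything is smooth unless stated otherwise, and we use basic piecewise linear topology as in \cite{RS}.

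We first need a way to recognize $M$. The next two lemmas are forms of the uniqueness of open regular neighborhoods; compare \cite{Si}.

\begin{lemma}\label{engulf}
Let $N$ be open in a manifold $M$. Suppose that for all compact sets $C\subs M$ and $C'\subs N$ there is a diffeomorphism $h$ of $M$, fixing $C'$ pointwise, with $C\subs h(N)$. Then $N$ is diffeomorphic to $M$.
\end{lemma}

\begin{proof}
Take compact exhaustions $C_n$ of $M$ and $C_n'$ of $N$, with $C_0=\emptyset$, and let $f_0$ be the identity. Given a diffeomorphism $f_n$ of $M$ with $C_n\subs f_n(N)$, put $f_{n+1}=f_nh$, where $h$ fixes $C_n'\cup f_n^{-1}(C_n)$ and $f_n^{-1}(C_{n+1})\subs h(N)$. The sequences $f_n|_N$ and $f_n^{-1}$ stabilize on compact sets, and their limits are mutually inverse.
\end{proof}

Say that $M$ {\em compresses} to a closed subset $K$ if every compact set $C\subs M$ lies in a compact set $C^+$ with the following property: for each neighborhood $O$ of $K$, some diffeomorphism of $M$ with support in $C^+\setminus K$ carries $C$ into $O$. If $K\subs L$ are closed subpolyhedra of a smooth triangulation of $M$, say that $L$ {\em collapses} to $K$ if every compact subset of $L$ lies in a compact subpolyhedron $Y\subs L$ that collapses to $Y\cap K$ in the usual sense.

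\begin{lemma}\label{compress}
{\rm(a)} If $M$ and an open subset $N\supseteq K$ both compress to $K$, then they are diffeomorphic.

{\rm(b)} If $M$ compresses to $L$ and $L$ collapses to $K$, then $M$ compresses to $K$. In particular, this holds if $M$ collapses to $K$.
\end{lemma}

\begin{proof}
(a) Let $C\subs M$ and $C'\subs N$ be compact. Enlarge $C$ to contain $(C')^+\subs N$. Choose a diffeomorphism $h$ of $M$ that carries $C$ into $N$ and is the identity on a neighborhood $O$ of $K$. Then choose $g$, supported in $(C')^+$, with $g(C')\subs O$. Since $g$ preserves $C$ and $N$, the map $g^{-1}hg$ fixes $C'$ and carries $C$ into $N$. Its inverse is what Lemma \ref{engulf} requires.

(b) Given $C$, choose $C^+$ for the compression to $L$, and a compact subpolyhedron $Y\supseteq C^+\cap L$ that collapses to $Y\cap K$. Subdivide so that the collapse is simplicial. Then $K\cup Y$ is built from $K$ in finitely many steps. Each adds to a closed subcomplex $K'$ a simplex $\sigma$ meeting $K'$ in the union of the facets through one vertex $v$.

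In a chart in which $\sigma$ is linear, consider the constant vector field pointing from the barycenter of the opposite facet to $v$. Multiply it by a function $0\leq\chi\leq 1$, supported near $\sigma$ and away from $K'$, that equals $1$ on $\sigma$ except very close to $K'$. The resulting flow carries $K'\cup\sigma$ into any prescribed neighborhood of $K'$.

By induction, for any open $O\supseteq K$ there is a diffeomorphism $h$ with $h(Y)\subs O$, supported away from $K$ in a fixed compact neighborhood of $Y$. Now $h^{-1}(O)\cup(M\setminus C^+)$ is a neighborhood of $L$, so some $g$ supported in $C^+\setminus L$ carries $C$ into $h^{-1}(O)$. Thus $hg(C)\subs O$.
\end{proof}

\begin{lemma}\label{spine}
The manifold $M$ of Theorem \ref{general} collapses to a subcomplex $K$ of dimension at most $d$ in some smooth triangulation. If there are finitely many critical points, then $K$ may be taken finite.
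\end{lemma}

\begin{proof}
Exhaust $M$ by regular sublevel sets $W_0\subs W_1\subs\cdots$, put $W_{-1}=\emptyset$, and triangulate so that these are subcomplexes. The cobordism $X_n=W_n\setminus\Int W_{n-1}$ has handles of index at most $d$, so it collapses to the union of $\partial W_{n-1}$ and a polyhedron of dimension at most $d$. With finitely many critical points, we take $W_0$ to contain them all. The other $X_n$ are then collars, and we are done.

In general, we use two facts from \cite{Wh}: a collapse can be made simplicial by stellar subdivision, and simplicial collapsibility survives further stellar subdivision. Treating the $X_n$ in turn subdivides each of them finitely often and makes all the collapses simplicial. Let $K$ consist of all simplices of dimension at most $d$, except the $d$-simplices used as free faces. Perform the collapses of $X_n,\ldots,X_0$ in this order, omitting each step whose free face has dimension less than $d$. The remaining steps are still valid, and they collapse $W_n$ to $W_n\cap K$.
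\end{proof}

The next lemma supplies the base of the bundle. Its nested neighborhoods resemble those used by Thurston \cite{Th}.

\begin{lemma}\label{cubes}
Let $M$ be a manifold with a foliation of dimension $k$ and codimension $d$. Let $K$ be a subcomplex of a smooth triangulation, none of whose closed simplices shares a nonzero tangent vector with a leaf. Then $K$ has arbitrarily small open neighborhoods $N$ such that $N$ compresses to $K$, the leaf space $Z$ of $N$ is a premanifold, and $N\to Z$ is a submersion with all fibers diffeomorphic to $\R^k$.
\end{lemma}

\begin{proof}
Each simplex $\sigma$ of $K$ lies in a $d$-dimensional transversal. The leafwise exponential map gives a chart $\varphi_\sigma=(x_\sigma,y_\sigma)$ near $\sigma$, with values in $\R^d\times\R^k$, in which the foliation is $dx_\sigma=0$ and $\sigma$ is affinely embedded in $\R^d\times\{0\}$. Using sup norms, put
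$$r_\sigma=\max\big(\dist(x_\sigma,\sigma),\,|y_\sigma|\big).$$
This function is convex in the chart. Near $\sigma$ it is comparable to the distance from $\sigma$ in a fixed complete Riemannian metric on $M$.

If $\tau\subs\sigma$, then near $\tau$ the coordinates $x_\tau$ and $x_\sigma$ differ by a diffeomorphism. Hence $\dist(x_\tau(w),\tau)$ is comparable to $\dist(w,\tau)$ for $w\in\sigma$ near $\tau$. After multiplying each $y_\tau$ by a small constant, we therefore have
\begin{equation}\label{slope}
|y_\tau(w)|\leq\tfrac14\dist(x_\tau(w),\tau)\qquad\text{for all $\sigma\supseteq\tau$ and all $w\in\sigma$ near $\tau$.}
\end{equation}
The charts are now fixed. Implied constants below depend only on the simplices involved and their charts. A smooth triangulation is locally bi-Lipschitz, so if $\sigma$ meets $\sigma'$, then
\begin{equation}\label{meet}
r_{\sigma\cap\sigma'}=O(r_\sigma+r_{\sigma'})
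\end{equation}
wherever the right side is small. Define
$$N_\sigma=\{r_\sigma<\eps_\sigma\}\cong U_\sigma\times(-\eps_\sigma,\eps_\sigma)^k,\qquad N=\bigcup_\sigma N_\sigma,$$
where $U_\sigma$ is the $\eps_\sigma$-neighborhood of $\sigma$ in $\R^d$. We choose the $\eps_\sigma$ in order of increasing dimension. Each is taken small in terms of the charts and of the numbers $\eps_\tau$ for its proper faces; the argument imposes finitely many such conditions on each one. In particular, the $N_\sigma$ are a locally finite family with compact closures in their charts, they are disjoint for disjoint simplices, and $N_\tau$ lies in the domain of $\varphi_\sigma$ whenever $\tau\subs\sigma$.

Call the cubes $\{x\}\times(-\eps_\sigma,\eps_\sigma)^k$ the {\em plaques} of $N_\sigma$. We claim that if a plaque $p$ of $N_\sigma$ meets a plaque $p'$ of $N_{\sigma'}$, then both lie in one plaque of $N_\tau$, where $\tau=\sigma\cap\sigma'$. As $p\cup p'$ is a connected part of a leaf, it suffices to show that it lies in $N_\tau$. If $\tau$ is a proper face of both simplices, this follows from \eqref{meet} and from $\eps_\sigma,\eps_{\sigma'}\ll\eps_\tau$. Suppose that $\tau=\sigma'\subsetneq\sigma$. All of $p$ lies within $O(\eps_\sigma)$ of a point $w\in\sigma$. Since $p$ meets $N_\tau$, we have $\dist(x_\tau(w),\tau)<2\eps_\tau$, so $|y_\tau(w)|<\eps_\tau/2$ by \eqref{slope}. Thus $|y_\tau|<\eps_\tau$ on $p$, while $x_\tau$ is constant on $p$. This proves the claim.

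Given a leaf of $N$, choose $\tau$ of least dimension such that $N_\tau$ meets it. Since the leaf is connected by chains of plaques, the claim shows that
\begin{equation}\label{leaf}
\text{the leaf is a plaque of $N_\tau$, and $\tau\subs\sigma$ whenever $N_\sigma$ meets the leaf.}
\end{equation}
For such $\sigma$, the leaf lies in the domain of $\varphi_\sigma$, and $x_\sigma$ is constant on it. Hence each transversal $U_\sigma$ injects into $Z$. These injections form a smooth atlas, for which $N\to Z$ is a submersion whose fibers are open cubes.

It remains to show that $N$ compresses to $K$. For $z\in N$, let
$$\rho(z)=\min\{r_\sigma(z)/\eps_\sigma\mid z\in N_\sigma\}.$$
This function is continuous and vanishes exactly on $K$. Fix $z\notin K$, and call $\sigma$ {\em active} if it attains the minimum. By \eqref{meet}, the active simplices form a chain, since the intersection of two incomparable ones would give a smaller value. Let $\tau$ be the smallest and $\mu$ the largest. Let $q$ be a point of $\tau$ nearest to $z$, and let $\xi\in T_zM$ be the vector $\varphi_\mu(q)-\varphi_\mu(z)$. Then $|\xi|=O(\eps_\tau\rho(z))$.

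Let $\sigma$ be active. The transition from $\varphi_\mu$ to $\varphi_\sigma$ is affine on $\sigma$, which contains $q$. Taylor expansion at a point of $\sigma$ nearest to $z$ therefore gives
$$d\varphi_\sigma(\xi)=\varphi_\sigma(q)-\varphi_\sigma(z)+O\big(r_\sigma(z)\,r_\tau(z)\big).$$
Since $r_\sigma$ is convex and vanishes at $q$, its one-sided derivative along $\xi$ is at most $-r_\sigma(z)(1-O(\eps_\tau))$. For small $\eps_\tau$ we obtain
\begin{equation}\label{field}
|\xi|<\rho(z)\qquad\text{and}\qquad \partial_\xi r_\sigma<-\tfrac12r_\sigma(z)\quad\text{for every active $\sigma$.}
\end{equation}
These conditions are convex in $\xi$. They persist near $z$, because no new simplex is active there and directional derivatives of convex functions are upper semicontinuous. A partition of unity now gives a vector field $\xi$ on $N\setminus K$ satisfying \eqref{field} everywhere.

Along a forward trajectory, $\rho$ decays at least as fast as $e^{-t/2}$, so the trajectory has length at most $2$. Trajectories from a compact set $C\subs N$ thus stay in the compact set
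$$C_1=\{z\in N\mid \rho(z)\leq\max\nolimits_C\rho,\ \dist(z,C)\leq 2\}.$$
Let $C^+$ be a compact neighborhood of $C_1$ in $N$. Any neighborhood of $K$ contains $C_1\cap\{\rho\leq\eta\}$ for some $\eta>0$. Multiply $\xi$ by a nonnegative function supported in $C^+\setminus K$ and equal to $1$ on $C_1\cap\{\rho\geq\eta\}$. For large time, the flow carries $C$ into that neighborhood.
\end{proof}

We next produce the group action.

\begin{lemma}\label{action}
Let $\pi:N\to Z$ be a surjective submersion from a manifold to a premanifold. If every fiber is diffeomorphic to $\R^k$ and the vector bundle $\ker d\pi$ is trivial, then some action of $\R^k$ makes $\pi$ a principal bundle.
\end{lemma}

\begin{proof}
A surjective submersion of manifolds with all fibers diffeomorphic to $\R^k$ is locally trivial \cite[Corollary 31]{Me}. We may therefore cover $Z$ by sets $U_1,U_2,\ldots$, where $U_i$ is the open unit ball in a chart $\widetilde U_i\cong\R^d$ over which $\pi$ is trivial. Put $Z_i=U_1\cup\cdots\cup U_i$ and $N_i=\pi^{-1}(Z_i)$.

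It suffices to find a framing of $\ker d\pi$ by commuting complete vector fields. The resulting action is transitive and free on each fiber, because the fiber is connected and simply connected. Fix any framing $e$ of $\ker d\pi$. Suppose inductively that $N_{i-1}$ has a commuting complete framing $a$, homotopic to $e$, and let $Q\subs N_{i-1}$ be compact. We construct such a framing on $N_i$ that agrees with $a$ on $Q$.

Choose a trivialization $\Psi:\widetilde U_i\times\R^k\to\pi^{-1}(\widetilde U_i)$ whose coordinate framing $b$ is homotopic to $e$, and let $s=\Psi(\cdot,0)$. Over $U=\widetilde U_i\cap Z_{i-1}$, the action gives a second trivialization $\Phi(x,y)=s(x)+y$. Fix homotopies from $a$ to $e$ and from $e$ to $b$. Along $s(U)$ they give a path of framings from $a$ to $b$. Deform $\Psi^{-1}\Phi$ to its fiberwise derivative at zero, and then follow this path. We get trivializations $\Phi_t$ over $U$, all with zero section $s$, which induce the path along $s(U)$. Arrange that $\Phi_t=\Phi$ for $t\leq1/3$ and $\Phi_t=\Psi$ for $t\geq2/3$.

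Let $G$ be the intersection of $U$ with the closed unit ball of $\widetilde U_i$. For each $R$, the image under $\Psi$ of that ball times $\{|y|\leq R\}$ is compact, hence closed in the Hausdorff space $N$. It follows that
$$\Psi:G\times\{|y|\leq R\}\to N_{i-1}$$
is proper. In particular $s|_G$ is proper, so the same statement holds for $\Phi$ by continuity of the action. If $r:G\to[1,\infty)$ is a continuous proper function that grows slowly enough, then both maps are proper on
$$T=\{(x,y)\mid x\in G,\ |y|\leq r(x)\}.$$
Replace $\Phi_t(x,y)$ by $\Phi_t(x,\lambda(t,x)y)$, where $0<\lambda\leq1$ and $\lambda=1$ for $t=0,1$. For $1/3\leq t\leq2/3$, take $\lambda$ so small that the disc of $T$ over $x$ maps within distance $1$ of $s(x)$, in a complete metric on $N_{i-1}$. The map $[0,1]\times T\to N_{i-1}$ is then proper. After deleting a relatively compact open subset from $G$, and the corresponding discs from $T$, its closed image $\Sigma$ misses $Q$.

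Choose a continuous function $R$ on $U$ such that $\Sigma$ lies in the open set
$$\{\Psi(x,y)\mid x\in U,\ |y|<R(x)\}\setminus Q.$$
Multiply the vector field $(\partial_t\Phi_t)\circ\Phi_t^{-1}$ by a function on $N_{i-1}$ that is supported in this set and equals $1$ on $\Sigma$. The product is vertical, with compact support on each fiber. It therefore generates an isotopy $h_t$ of $N_{i-1}$ over $Z_{i-1}$, fixed near $Q$, with $h_t\Phi=\Phi_t$ on $T$. The framing $a'=(h_1)_*a$ agrees with $b$ on $\Psi(T)$.

Let $E=U_i\setminus Z_{i-1}$, and choose an open neighborhood $U'$ of $E$ in $U_i$ with $U'\setminus E\subs G$. Since $r(x)\to\infty$ as $x$ approaches $E$, the set
$$\Theta=\{\Psi(x,y)\mid x\in U',\text{ and either $x\in E$ or $|y|<r(x)$}\}$$
is open, and $N_i=N_{i-1}\cup\Theta$. So $a'$ and $b|_\Theta$ combine to give a smooth framing on $N_i$. On each fiber it is either $a'$ or $b$, so it is commuting and complete.

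This framing is homotopic to $e$ on $N_{i-1}$, by way of $(h_t)_*a$, and also on $\Theta$. By our choice of path, these two homotopies are homotopic relative to their ends along $s(U'\setminus E)$, which is a deformation retract of $N_{i-1}\cap\Theta$. They can therefore be patched, which completes the inductive step.

Finally, choose increasing compact sets $Q_i\subs N_i$ as we go, whose interiors cover $N$, and leave the framing unchanged on $Q_i$ after stage $i$. Require that $Q_i\supseteq Q_{i-1}+[-1,1]^k$ for the action at stage $i$. The framings stabilize to a commuting framing on $N$, and the last requirement makes it complete.
\end{proof}

\begin{lemma}\label{analytic}
If a real analytic manifold $M$ is diffeomorphic to the total space of a smooth principal $\R^k$-bundle over a premanifold $Z$, then it is a real analytic principal $\R^k$-bundle over $Z$, for some analytic structure on $Z$. A given analytic structure on $Z$ may be retained.
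\end{lemma}

\begin{proof}
Let $U$ be an open subset of a smooth manifold $U'$, and give $U$ any compatible analytic structure. For any smooth $f:U\to\R^m$, there is an analytic $g$ such that $g-f$, extended by zero, is smooth on $U'$ and as small as we like in the strong $C^1$ topology. This follows from Grauert's embedding theorem \cite{Gr} and Whitney's approximation theorem \cite[Lemma 6]{Wy}, which controls more and more derivatives as one leaves compact subsets of $U$.

Cover $Z$ by charts $U_1,U_2,\ldots$ with sections $s_i$. Suppose that the first $i-1$ charts and sections are analytically compatible. They make $U=U_i\cap(U_1\cup\cdots\cup U_{i-1})$ an analytic manifold, and the bundle over it analytic. Apply the approximation to the coordinates of $U_i$ to make this chart compatible with the others. (Omit this step if $Z$ is already analytic.) By Cartan's Theorem B \cite{Ca,Gr}, there is an analytic section $s$ over $U$. Applying the approximation to $s_i-s$ makes $s_i$ analytic over $U$, while keeping it smooth over $U_i$.

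By induction, the bundle has a compatible analytic structure. Its total space is analytically isomorphic to $M$, because diffeomorphic analytic manifolds are analytically isomorphic, again by \cite{Gr,Wy}.
\end{proof}

We can now prove parts (1) and (2) of Theorem \ref{general}. The manifold $M$ is noncompact and has the homotopy type of a complex of dimension at most $d$, so $TM$ has a trivial subbundle of rank $k$. On such a manifold, every plane field of codimension $d$ is homotopic to the tangent field of a foliation \cite{Ha}. We thus have a foliation with trivial tangent bundle.

Take $K$ as in Lemma \ref{spine}. Thurston's jiggling lemma, proved for noncompact manifolds in \cite[Corollary 8.12]{FPT}, lets us subdivide and perturb the triangulation so that no closed simplex of dimension at most $d$ shares a nonzero tangent vector with a leaf. This does not change the piecewise linear type of $(M,K)$. Lemma \ref{cubes} now gives $N\to Z$, and $N$ is diffeomorphic to $M$ by Lemma \ref{compress}. Lemmas \ref{action} and \ref{analytic} yield part (1).

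If $M$ is parallelizable, it immerses in $V\times\R^k$ \cite{Hi}. We then use the foliation by the fibers of the map to $V$, which descends to a local diffeomorphism $Z\to V$. Conversely, given such a local diffeomorphism, $TM$ is an extension of one trivial bundle by another. This proves part (2).

\medskip
For part (3) we need a little more freedom than splittings allow. Let $\B$ be a finite real arrangement in $V$. Suppose that each face $F$ carries an equivalence relation $\sim_F$ on $\{1,\ldots,n\}$, and that $\sim_F$ refines $\sim_{F'}$ whenever $F\subs\overline{F'}$. Identifying $V_i$ with $V_j$ over the faces for which $i\sim_Fj$ gives a premanifold, which we call a {\em partial gluing}. It is a splitting exactly when each chamber has a single equivalence class.

\begin{lemma}\label{sheets}
Under the hypotheses of Theorem \ref{general}(3), $M$ is a smooth principal $\R^k$-bundle over a partial gluing.
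\end{lemma}

\begin{proof}
Immerse $M$ in $V\times\R^k$, and triangulate it by simplices that are linear for this immersion. By Lemma \ref{spine} and the uniqueness of smooth triangulations, after subdividing we may assume that $M$ collapses to a finite subcomplex $K$ of dimension at most $d$. Perturb the vertices so that each simplex of $K$ projects injectively to $V$.

Let $\sigma_1,\ldots,\sigma_n$ be the maximal simplices of $K$. Let $\Pi_i$ be a linearly triangulated copy of $V$ having the projection of $\sigma_i$ as a simplex. Form a complex $L$ by attaching each $\Pi_i$ to $K$ along $\sigma_i$. Then $L$ collapses to $K$. Extend the map on $K$ to a map $L\to V\times\R^k$, linear on simplices, that sends each $\Pi_i$ onto the graph of a function on $V$. By a small perturbation, arrange that any $d+k+1$ vertices have affinely independent images. Two simplices with a common vertex have at most $2d+1\leq d+k+1$ vertices in all, so the map is locally injective.

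Subdivide until the map is injective on the union of the simplices meeting any given simplex. Take small open neighborhoods of the images of the simplices, and glue two of them along their intersection whenever the simplices meet in $L$. This gives a manifold $\widehat M$, immersed in $V\times\R^k$, that contains $L$ as a closed subpolyhedron and agrees with $M$ near $K$. Triangulate it linearly, with $K$ and the $\Pi_i$ as subcomplexes.

Apply Lemma \ref{cubes} to $L\subs\widehat M$ to obtain $\pi:\widehat N\to Z$, which is a principal bundle by Lemma \ref{action}. By Lemma \ref{compress}(b), both $\widehat N$ and $M$ compress to $K$. Lemma \ref{cubes} gives a neighborhood of $K$, common to both, that also compresses to $K$. Hence $\widehat N$ is diffeomorphic to $M$.

In constructing $\widehat N$, use affine charts in which $x_\tau$ is the projection to $V$, so that each $U_\tau$ is an open polytope. Since the $\Pi_i$ are graphs of locally Lipschitz functions, we may require \eqref{slope} to hold with any $\Pi_i\supseteq\tau$ in place of $\sigma$. Let $p_i(x)$ be the point of $\Pi_i$ over $x\in V$. If $\tau\subs\Pi_i$ and $x\in U_\tau$, then $p_i(x)$ lies in the plaque of $N_\tau$ over $x$. It follows that the sections $\pi p_i$ of the local diffeomorphism $Z\to V$ cover $Z$. By \eqref{leaf},
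$$\{x\in V\mid\pi p_i(x)=\pi p_j(x)\}=\bigcup_{\tau\subs\Pi_i\cap\Pi_j}U_\tau.$$
For $i\neq j$ this union is finite. Take $\B$ to contain the hyperplanes bounding these polytopes.
\end{proof}

The last lemma folds two sheets together without changing the total space, much as a Stallings fold \cite{St} identifies two edges of a graph.

\begin{lemma}\label{zip}
Let $k\geq2$, and let the manifold $P$ be a principal $\R^k$-bundle over a partial gluing $Z$. Let $F^-$ and $F^+$ be chambers with a common open facet $\omega$, and suppose that $i$ and $j$ are equivalent on $F^-$ but not on $F^+$. Define $Z'$ by merging the classes of $i$ and $j$ on $F^+$ and on $\omega$. Then $P$ is diffeomorphic to a principal $\R^k$-bundle over the partial gluing $Z'$.
\end{lemma}

\begin{proof}
Put $H=\omega\cup F^+$. We will join the two fibers over each point of $H$ by a tube.

Choose sections $s_l:V\to P$ over the $V_l$, and a set $J$ of representatives for $\sim_\omega$ that contains $i$ and $j$. If distinct $l,l'\in J$ are equivalent on $F^+$ or $F^-$, then $|s_l(x)-s_{l'}(x)|\to\infty$ as $x$ approaches $\omega$ from that side, by Example \ref{two}. So there are a tubular neighborhood $\Omega$ of $\omega$ in $F^-\cup H$ and a smooth function $r>0$ on $\Omega\setminus\omega$, tending to infinity at $\omega$, for which the balls
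$$B_l(x)=\{s_l(x)+y\mid |y|\leq r(x)\},\qquad l\in J,$$
are disjoint. Here the norm is Euclidean. The sets $\Omega^\pm=\Omega\cap F^\pm$ are contractible.

Since $k\geq2$, configuration spaces of labelled disjoint balls in $\R^k$ are connected. By isotopy extension with parameters, we can trivialize the family of fibers through $s_i(x)$, for $x\in\Omega^-$, so that the balls in them become fixed unit balls centered on the first axis. We can do so by a translation and a positive dilation on each ball, and with $B_j$ immediately after $B_i$. Let $\gamma_x$ correspond to the segment from the center of $B_i$ to the center of $B_j$.

Over $\Omega^+$, treat the fibers through $s_i(x)$ in the same way with $B_i$ last, and those through $s_j(x)$ with $B_j$ first. Let $\gamma_x$ consist of the axial rays from the center of $B_i$ to $+\infty$ and from $-\infty$ to the center of $B_j$. Extend these trivializations and rays from a smaller neighborhood of $\omega$ to all of $F^+$, using a smooth map $F^+\to\Omega^+$ that is the identity near $\omega$. For $x\in\omega$, take the rays $s_i(x)+\R_{\geq0}e_1$ and $s_j(x)-\R_{\geq0}e_1$.

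These curves are parametrized by an injective immersion over $V$,
$$\gamma:X\to P,\qquad X=\big((\Omega^-\cup H)\times[-1,1]\big)\setminus\big(H\times\{0\}\big).$$
To make it smooth across $\omega$, we use the formula
\begin{equation}\label{rays}
\gamma(x,t)=\begin{cases}s_i(x)+(|t|^{-1}-1)e_1,&t<0,\\ s_j(x)-(|t|^{-1}-1)e_1,&t>0,\end{cases}
\end{equation}
when $x\in\omega$, and also when $x$ is near $\omega$ and $|t|^{-1}\leq r(x)/2$. Elsewhere we use any smooth monotone parametrization extending this one.

We claim that $\gamma$ is proper as a map to the part of $P$ over $\Omega^-\cup H$. This is clear away from $\omega$. Suppose that $\gamma(x_n,t_n)$ converges to a point $s_l(x)+y$ with $x\in\omega$ and $l\in J$. Then, for large $n$, the points $\gamma(x_n,t_n)$ stay a bounded distance from $s_l(x_n)$. Near $\omega$, the curves meet the balls only in their initial and final radii, and $r\to\infty$. So \eqref{rays} applies for large $n$, and $t_n$ is bounded away from zero. This proves the claim.

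Since $X$ is contractible, $\gamma$ has a closed fiberwise tubular neighborhood $X\times D^{k-1}$, which we take thin enough to be proper in the same sense. Let
$$P'=P\cup\big((\Omega^-\cup H)\times(-1,1)\times\Int D^{k-1}\big),$$
glued along the interior of this neighborhood. By properness, $P'$ is Hausdorff. There is a submersion $P'\to Z'$ that extends $P\to Z\to Z'$ and sends $(x,t,u)$ to the point of $V_i$ over $x$.

Each fiber that has changed consists of two copies of $\R^k$, joined along tubular neighborhoods of standard rays. By uniqueness of tubular neighborhoods, it is diffeomorphic to
$$\{(t,u)\in\R\times\R^{k-1}\mid t\neq0\text{ or }|u|<1\}.$$
This open set is star-shaped, hence diffeomorphic to $\R^k$. Moreover $P\to P'$ is a homotopy equivalence, since we attached a contractible open set along a contractible open set. The vertical tangent bundle of $P'$ is therefore trivial, and Lemma \ref{action} makes $P'\to Z'$ a principal bundle.

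Finally,
$$S=P'\setminus P=H\times\{0\}\times\Int D^{k-1}$$
is a properly embedded submanifold with boundary. As $H$ is a convex, relatively open subset of a closed half-space and meets its boundary, $S$ is diffeomorphic to $[0,\infty)\times\R^{d+k-2}$. Let $C\subs P'$ and $C'\subs P$ be compact. Cut off the first coordinate vector field of $S$ outside a large box containing $C\cap S$, and extend it to a compactly supported field on $P'$ that vanishes on $C'$. For large time, its flow $h$ satisfies $h(S)\cap C=\emptyset$, that is, $C\subs h(P)$. By Lemma \ref{engulf}, $P$ is diffeomorphic to $P'$.
\end{proof}

Start with the bundle of Lemma \ref{sheets}, and apply Lemma \ref{zip} whenever two adjacent chambers carry different relations. The total number of equivalence classes decreases, so the process ends. All chambers then carry the same relation, and the relation on every other face refines it. Since $M$ is connected, this relation has only one class, and the base is a splitting. Lemma \ref{analytic} now finishes the proof of Theorem \ref{general}.

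\medskip
We turn to Theorem \ref{converse}. Suppose that $M=\Int W$ is a principal bundle, and let $C$ be the complement in $W$ of an open collar. Write $C=C_1\cup\cdots\cup C_n$, where $C_i$ is compact and lies in a trivialization $U_i\times\R^k$ over a chart. In this trivialization, define
$$c_i^t(x,y)=\big(x,\,(1-t\chi_i(x)\beta_i(|y|))\,y\big),\qquad 0\leq t\leq1.$$
Here $\chi_i$ and $\beta_i$ are compactly supported functions with values in $[0,1]$, and $\beta_i$ is nonincreasing and equals $1$ near zero. Extended by the identity, $c_i^t$ is a smooth self-map of $W$ that preserves each fiber, and it is a diffeomorphism for $t<1$. Choose the functions inductively so that $c_i^1$ sends the compact set $c_{i-1}^1\cdots c_1^1(C_i)$ into the zero section. Put $c^t=c_n^t\cdots c_1^t$. Then $c^1(C)$ lies in a finite union of smooth images of $d$-manifolds.

If $j<k$, a map $f:(D^j,\partial D^j)\to(W,\partial W)$ can be perturbed to miss $c^1(C)$. By compactness it then misses $c^t(C)$ for some $t<1$. Now $(c^t)^{-1}f$ is homotopic to $f$ relative to the boundary, and it has image in the collar. Thus $(W,\partial W)$ is $(k-1)$-connected.

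Conversely, Wall \cite[Theorem 3]{Wa} shows that if $(W,\partial W)$ is $r$-connected and $r\leq\dim W-4$, then $W$ is built from $\partial W$ using handles of index greater than $r$. For $d\geq3$ this applies with $r=k-1$. The dual handles have index at most $d$, so Theorem \ref{general} applies to the interior of $W$, with any compatible analytic structure. This proves Theorem \ref{converse}.

\medskip
Lastly, $\MA$ is a connected smooth affine variety, and it is parallelizable because it is open in $V^\C$. Embed it as a closed subvariety of an affine space. The squared distance from a generic point is a proper Morse function with indices at most $d$ \cite{AF}. Its critical set is discrete and real algebraic, hence finite. For $d\geq2$, we apply Theorem \ref{general}(3) with $k=d$ and identify $\R^d$ with $V^\vee$. For $d=1$, the complement is diffeomorphic to that of a finite set of real points, and the result follows from \cite{Pr} and Lemma \ref{analytic}. Theorem \ref{main} is proved.

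\end{document}
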